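# Iterated Turán inequalities: a negative answer to a problem of Craven and Csordas, and a sector theorem for infinite log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven and Csordas asked in 2002 whether every Laguerre–Pólya function with nonnegative coefficients satisfies all iterated Turán inequalities. We show that the answer is no. In the positive direction, we prove that if a real polynomial $\sum a_kz^k$ has all its zeros in the sector $|\arg(-z)|\le\pi/12$, then $\sum(a_k^2-a_{k-1}a_{k+1})z^k$ has only real zeros. Brändén proved this when the original zeros are real. As a consequence, the same transformation turns $\xi(\frac12+\sqrt z)$, where $\xi$ is Riemann's function, into a function with only real zeros, unconditionally.

## 1. Introduction

Let $\mathcal S$ be the class of entire functions
$$f(z)=Cz^me^{bz}\prod_j(1+w_jz),\qquad C>0,\quad b\ge0,\quad \sum_j|w_j|<\infty,\quad |\arg w_j|\le\frac{\pi}{12},$$
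where the multiset $\{w_j\}$ is closed under conjugation. The Laguerre–Pólya class $\mathcal{LP}^+$ is the subclass in which all $w_j$ are real. Equivalently, $\mathcal{LP}^+$ consists of the nonzero locally uniform limits of real-rooted polynomials with nonnegative coefficients.

For a sequence $\gamma=(\gamma_k)_{k\ge0}$ and a series $f=\sum a_kz^k$, put
$$(\mathcal T\gamma)_k=\gamma_{k+1}^2-\gamma_k\gamma_{k+2},\qquad \mathcal Lf=\sum_{k\ge0}(a_k^2-a_{k-1}a_{k+1})z^k\quad(a_{-1}=0).$$
The sequence $(a_k)$ is *infinitely log-concave* if every $\mathcal L^jf$ has nonnegative coefficients.

### Previously known results

If $\sum\gamma_kz^k/k!\in\mathcal{LP}^+$, then $\mathcal T\gamma\ge0$. These are the classical Turán inequalities.

**Problem** (Craven–Csordas [3]; restated in [1, Problem 8.1]). If $\sum\gamma_kz^k/k!\in\mathcal{LP}^+$, is $\mathcal T^j\gamma\ge0$ for all $j$?

Craven and Csordas proved this for $j=2$, and for $j=3$ when $\gamma_0=\gamma_1=0$. I have found no earlier solution. An analogous question of Brändén and Chasse [2] was recently answered in [11]: $(k^d)$ is infinitely log-concave if and only if $d\ne2$. However, $(k^2)$ is not a counterexample to the Problem. Its $\mathcal T$-iterates are $2(k+1)^2-1$, $8(k+2)^2,\dots$, and all are positive.

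Brändén [1] proved that $\mathcal L$ preserves $\mathcal{LP}^+$, as conjectured by Fisk, McNamara–Sagan [7] and Stanley. For non-real zeros he showed that if the zeros of a polynomial $f$ lie in $|\arg(-z)|<\theta<\pi/2$, then those of $\mathcal Lf$ lie in $|\arg(-z)|<2\theta$ [1, Theorem 7.2]. Since the angle doubles, this controls only finitely many iterations.

By Brändén's theorem, the Riemann hypothesis implies that the Maclaurin coefficients of $F(z)=\xi(\frac12+\sqrt z)$ are infinitely log-concave. Y. Liu and J. Mao [6] recently proved strict infinite log-concavity unconditionally, using analytic estimates and interval arithmetic.

### New results

**Theorem 1.** *The Craven–Csordas problem has a negative answer. For $0<q<1$ let $\gamma_k=k(k-1)q^{k^2}$. Then $\sum\gamma_kz^k/k!\in\mathcal{LP}^+$. For every sufficiently large even $j$ there is $q_j<1$ such that $\mathcal T^j\gamma$ has a negative term whenever $q_j<q<1$.*

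**Theorem 2.** *If $f\in\mathcal S$, then $\mathcal Lf\in\mathcal{LP}^+$. In particular, the coefficients of $f$ are infinitely log-concave.*

So for real polynomials and $\theta\le\pi/12$, the angle $2\theta$ in Brändén's sector theorem can be replaced by $0$, whatever the degree. The constant is optimal up to a factor of at most $2$. Indeed,
$$\mathcal L(1+2z\cos\theta+z^2)=1+(4\cos^2\theta-1)z+z^2$$
has non-real zeros for $\pi/6<\theta\le\pi/2$.

**Corollary 3.** *Let $F(z)=\xi(\frac12+\sqrt z)$ and $F_x(z)=F(x+z)$, where $x\ge0$. For every $j\ge1$, the entire function $\mathcal L^jF_x$ has only real negative zeros and has strictly positive coefficients.*

The coefficient statement at $x=0$ is the theorem of [6]. The reality of the zeros and the extension to $x>0$ go beyond it. The only numerical input is that $\xi$ has no zero of height below $4$. We make no claim about $\mathcal T^j$ applied to the differently normalized sequence $(F^{(k)}(0))$.

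### Method

Our method resembles L. L. Liu and Y. Wang's treatment of recurrences [5, §3]. One step of their recurrence acts monotonically on the ratio of consecutive terms. The ratio can therefore be trapped, by induction, between explicit barriers supplied by the characteristic equation.

We prove Theorem 2 with a multidimensional sandwich. The trapped quantity is the vector of zeros of a trigonometric polynomial. A step is a differential operator with constant coefficients, and the barriers are the zeros of two sine waves. Brändén's theorem is not used.

Liu and Wang also exhibit the opposite behaviour: for recurrences of Fibonacci type, which have a negative characteristic root, the Turán expression alternates in sign. Theorem 1 comes from a similar alternation, caused by the characteristic root $-13$ of a recurrence in the number of iterations.

## 2. Proof of Theorem 1

By a classical theorem of Laguerre, $E_q(z)=\sum q^{k^2}z^k/k!$ belongs to $\mathcal{LP}^+$ (see [8]). Hence so does $z^2E_q''(z)=\sum\gamma_kz^k/k!$.

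We first study the continuous iteration
$$p_0(x)=x^2e^{-x^2},\qquad p_{j+1}=\tfrac12\big((p_j')^2-p_jp_j''\big).$$

**Proposition 4.** *Let $x_j=(42/13^j)^{1/6}$. Then $p_j(x_j)<0$ for all sufficiently large even $j$.*

*Proof.* **Step 1: the recurrence.** In $(p')^2-pp''$, an ordered pair of monomials $x^a,x^b$ contributes $\frac12\big(a+b-(a-b)^2\big)x^{a+b-2}$ after symmetrization. Hence $p_j(x)=x^2U_j(x^2)$, where $U_j(y)=\sum_nu_{j,n}y^n$ is entire, $u_{j,0}=1$, and for $n\ge1$
$$u_{j+1,n}=m_nu_{j,n}+\sum_{i=1}^{n-1}b_{n,i}\,u_{j,i}u_{j,n-i},\tag{1}$$
$$m_n=2+n-2n^2,\qquad b_{n,i}=1+\tfrac n2-(n-2i)^2 .$$
The initial values are $u_{0,n}=(-1)^n/n!$. The first three equations are
$$u_{j+1,1}=u_{j,1},\qquad u_{j+1,2}=-4u_{j,2}+2u_{j,1}^2,\qquad u_{j+1,3}=-13u_{j,3}+3u_{j,1}u_{j,2}.$$
Their solutions are
$$u_{j,1}=-1,\qquad u_{j,2}=\frac25+\frac{(-4)^j}{10},\qquad u_{j,3}=-\frac3{35}-\frac{(-4)^j}{30}-\frac{(-13)^j}{21}.\tag{2}$$

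**Step 2: rescaling.** Let $\mu=-13^{1/3}$, so that $|\mu|>2.35$. Put $v_{j,n}=u_{j,n}/\mu^{nj}$. Then
$$v_{j+1,n}=\mu^{-n}\Big(m_nv_{j,n}+\sum_{i=1}^{n-1}b_{n,i}\,v_{j,i}v_{j,n-i}\Big).\tag{3}$$
By (2), as $j\to\infty$ we have $v_{j,1}\to0$, $v_{j,2}\to0$ and $v_{j,3}\to-1/21$.

For $n\ge4$ we have $|m_n|<|\mu|^n$, because $|m_4|=26<2.35^4$ and $|m_{n+1}/m_n|<2$. A sequence satisfying $z_{j+1}=\lambda z_j+e_j$, with $|\lambda|<1$ and $(e_j)$ convergent, is itself convergent. By induction on $n$, every limit $v_n=\lim_jv_{j,n}$ therefore exists.

Passing to the limit in (3) shows inductively that $v_n=0$ unless $3\mid n$. It also gives $v_{3n}=(-1/21)^nc_n$, where $c_0=c_1=1$ and, for $n\ge2$,
$$\big((-13)^n+18n^2-3n-2\big)c_n=\sum_{i=1}^{n-1}\Big(1+\tfrac{3n}2-9(n-2i)^2\Big)c_ic_{n-i}.$$
We claim that
$$|c_n|\le10^{1-n}\qquad(n\ge1).\tag{4}$$
This holds for $c_1=1$ and $c_2=4/233$. For $n\ge3$, induction gives
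$$|c_n|\le\frac{9n^2(n-1)\,10^{2-n}}{13^n-18n^2}\le10^{1-n}.$$
The last inequality says that $90n^2(n-1)+18n^2\le13^n$. For $n=3$ it reads $1782\le2197$, and for $n\ge4$ it follows from $90n^3\le13^n$.

**Step 3: uniform bounds.** Let $A_n=\sup_j|v_{j,n}|$, which is finite by Step 2. For $n\ge2$ we have $|m_n|\le2n^2$ and $|b_{n,i}|\le n^2$. So (3) gives
$$A_n\le\frac1{n!}+|\mu|^{-n}\Big(2n^2A_n+n^3\max_{0<i<n}A_iA_{n-i}\Big).$$
Since $|\mu|>2$, there is $n_0\ge3$ such that
$$A_n\le\frac2{n!}+2^{-n}\max_{0<i<n}A_iA_{n-i}\qquad(n\ge n_0).\tag{5}$$
Choose $C\ge1$ with $A_n\le C^n$ for $n<n_0$. By (5) this bound holds for all $n$, so $\rho=\limsup A_n^{1/n}$ is finite.

For any $R>\rho$ we have $A_n\le C_RR^n$ for some constant $C_R$. Then (5) gives $A_n\le2/n!+C_R^2(R/2)^n$ for large $n$, so $\rho\le R/2$. Hence $\rho=0$.

**Step 4: conclusion.** By Step 3 and dominated convergence, for every $y$,
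$$U_j(y/\mu^j)=\sum_nv_{j,n}y^n\longrightarrow\sum_nc_n(-y^3/21)^n .$$
At $y=42^{1/3}$, (4) shows that the limit is at most
$$1-2+\sum_{n\ge2}2^n10^{1-n}=-\tfrac12 .$$
For even $j$ we have $42^{1/3}/\mu^j=x_j^2$, and the proposition follows. ∎

**Passage to sequences.** Write $q=e^{-\varepsilon^2}$ with $\varepsilon>0$, and put $P_\varepsilon(x)=x(x-\varepsilon)e^{-x^2}$. Then $\gamma_k=\varepsilon^{-2}P_\varepsilon(\varepsilon k)$. Let $\Delta p(x)=(p(x+\varepsilon)-p(x))/\varepsilon$, and define
$$D_\varepsilon p(x)=\frac{p(x+\varepsilon)^2-p(x)p(x+2\varepsilon)}{2\varepsilon^2}=\tfrac12\big((\Delta p)^2-p\,\Delta^2p\big)(x).$$
By induction on $j$, the number $(\mathcal T^j\gamma)_k$ is a positive multiple of $(D_\varepsilon^jP_\varepsilon)(\varepsilon k)$.

Suppose that entire functions $h_\varepsilon$ converge locally uniformly to $h$ as $\varepsilon\to0$. Then $\Delta h_\varepsilon\to h'$ and $\Delta^2h_\varepsilon\to h''$ locally uniformly. Hence $D_\varepsilon^jP_\varepsilon\to p_j$ locally uniformly, for each fixed $j$.

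Take $j$ as in Proposition 4 and $k=\lfloor x_j/\varepsilon\rfloor$. Then $(\mathcal T^j\gamma)_k<0$ for all small $\varepsilon$. This proves Theorem 1. ∎

**Remark.** The number $(\mathcal T^j\gamma)_k$ depends continuously on finitely many terms of $\gamma$. By approximation, there are also counterexamples in which $\sum\gamma_kz^k/k!$ is a polynomial with simple negative zeros.

## 3. A sandwich for zeros of trigonometric polynomials

### 3.1. Notation

Fix an even integer $M\ge2$. Let $V$ be the space of functions
$$g(t)=\sum_{k=0}^Md_ke^{i(1-2k/M)t}$$
that are real on $\mathbb R$. They have period $M\pi$. We call $d_0=\overline{d_M}$ the *leading coefficient*.

If $d_0\ne0$, then $e^{it}g(t)$ is a polynomial of degree $M$ in $e^{2it/M}$ with nonzero constant term. So $g$ has exactly $M$ complex zeros modulo $M\pi$. Call $g$ *hyperbolic* if $d_0\neq0$ and all these zeros are real. The hyperbolic functions are the nonzero real multiples of
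$$g_x(t)=\prod_{j=1}^M\sin\frac{t-x_j}{M},\qquad x\in\mathbb R^M .$$
The leading coefficient of $g_x$ is $(2i)^{-M}e^{-i\langle x\rangle}$, where $\langle x\rangle=(x_1+\dots+x_M)/M$ is the *mean*. We always extend $x$ to all integer indices by $x_{j+M}=x_j+M\pi$.

A *zero sequence* of a hyperbolic $g$ is a nondecreasing list $(y_j)_{j\in\mathbb Z}$ of its zeros, with multiplicity. Shifting the index by one changes the mean by $\pi$. This gives the following fact.

**(Z)** If the leading coefficient of a hyperbolic $g$ is a real multiple of $e^{-i\eta}$, with $\eta\in\mathbb R$, then $g$ has exactly one zero sequence of mean $\eta$. This sequence depends continuously on $(g,\eta)$.

For continuity, note that $y_1\le\eta\le y_M\le y_1+M\pi$. So these vectors stay bounded along a convergent sequence of pairs $(g,\eta)$. Every limit point is a zero sequence of the limit function and has the required mean.

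The counting function of $x\in\mathbb R^M$ is
$$N_x(t)=\#\{j\ge1:x_j\le t\}-\#\{j\le0:x_j>t\}.$$
We say that $x$ has *width at most $W$* if all values of $N_x(t)-t/\pi$ lie in an interval of length $W$.

### 3.2. A Laguerre-type inequality

**Lemma 5.** *Let $x$ have width at most $W$. Put $u=g_x'/g_x$ and $v=-u'$. At every real $t$ with $g_x(t)\ne0$,*
$$1+u^2\le4Wv\qquad\text{and}\qquad u^2\le2Wv .$$

*Proof.* The partial fraction expansion of the cotangent gives
$$u(z)=\lim_{R\to\infty}\sum_{|x_j|\le R}\frac1{z-x_j},\qquad v(t)=\sum_{j\in\mathbb Z}\frac1{(t-x_j)^2}.$$
Write $N_x(s)=s/\pi+\text{const}+e(s)$ with $|e|\le W/2$. For $z=t+iy$ with $y>0$, integration by parts gives
$$u(z)=-i-\int_{\mathbb R}\frac{e(s)}{(z-s)^2}\,ds .$$
For any real $\psi$, the substitution $\vartheta=\arg(z-s)$ gives
$$\int_{\mathbb R}\Big|\operatorname{Re}\frac{e^{i\psi}}{(z-s)^2}\Big|\,ds=\frac1y\int_0^\pi|\cos(\psi-2\vartheta)|\,d\vartheta=\frac2y .$$
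Hence $|u(z)+i|\le W/y$.

For real $d\ne0$,
$$\Big|\frac1d-\frac1{d+iy}\Big|\le\frac y{d^2},\qquad \Big|\frac1d-\operatorname{Re}\frac1{d+iy}\Big|=\frac{y^2}{|d|(d^2+y^2)}\le\frac y{2d^2}.$$
Summing over $d=t-x_j$, we obtain
$$|u(t)+i|\le\frac Wy+y\,v(t),\qquad |u(t)|\le\frac Wy+\frac y2\,v(t).$$
Now minimize each right-hand side over $y>0$. ∎

Write $\partial=d/dt$ and $\alpha=\pi/12$. Call an operator $K=p(\partial)$ *admissible* if it is a nonzero real multiple of $\partial-\sigma$ or of $(\partial-\sigma)^2+\delta^2$, where $\sigma,\delta\in\mathbb R$ and
$$\delta^2\le\sin^2\alpha+\sigma^2\tan^2\alpha .\tag{6}$$
Such a $K$ maps $V$ to $V$. It multiplies the leading coefficient by $p(i)$, which is nonzero.

**Lemma 6.** *Let $K$ be admissible. If $x$ has width at most $7/2$ and $g_x$ has simple zeros, then $Kg_x$ is hyperbolic with simple zeros.*

*Proof.* Between consecutive zeros of $g_x$, the function $u$ decreases from $+\infty$ to $-\infty$. So each gap contains exactly one point at which $u=\sigma$. These points are $M$ distinct zeros of $(\partial-\sigma)g_x$ per period, which settles the first-order case.

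Lemma 5 gives $14v\ge1+u^2$ and $14v\ge2u^2$. Combining these with weights $0.95$ and $0.05$ gives
$$14v\ge0.95+1.05u^2.$$
On the other hand,
$$14\sin^2\alpha=\tfrac72(2-\sqrt3)<0.95,\qquad 14\tan^2\alpha=14(7-4\sqrt3)<1.05 .$$
By (6), $v>\delta^2$ wherever $u=\sigma$. At these points,
$$\big((\partial-\sigma)^2+\delta^2\big)g_x=\big((u-\sigma)^2-v+\delta^2\big)g_x=(\delta^2-v)\,g_x .$$
This has the sign opposite to $g_x$, so its sign alternates from one gap to the next. Thus $Kg_x$ has $M$ distinct real zeros per period. ∎

### 3.3. The sandwich

For $\varphi\in\mathbb R$ let
$$B_\varphi=\{x\in\mathbb R^M:\ \varphi+\pi j\le x_j\le\varphi+\pi j+\tfrac{3\pi}2\ \text{ for }1\le j\le M\}.$$

**Lemma 7.** *Let $K=p(\partial)$ be admissible, and let $p(i)$ be a real multiple of $e^{i\omega}$, with $\omega\in\mathbb R$. Suppose that $g$ is hyperbolic, has simple zeros, and has a zero sequence in $B_\varphi$. Then $Kg$ is hyperbolic, has simple zeros, and has a zero sequence in $B_{\varphi-\omega}$.*

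*Proof.* **Hyperbolicity.** For $x\in B_\varphi$,
$$\Big\lfloor\frac{t-\varphi}\pi-\frac32\Big\rfloor\le N_x(t)\le\Big\lfloor\frac{t-\varphi}\pi\Big\rfloor ,$$
so $x$ has width at most $5/2$. By Lemma 6, $Kg$ is hyperbolic with simple zeros.

Let $B^*$ be the set of vectors obtained from a vector in $B_\varphi$ by replacing one coordinate $x_l$ with an arbitrary real number $s$. Changing $s$ by a multiple of $M\pi$ changes $N_x$ only by a constant. So in estimating the width we may assume $x_l\le s<x_l+M\pi$. The replacement then lowers $N_x(t)$ by $0$ or $1$ at each $t$. Hence every vector in $B^*$ has width at most $7/2$.

Vectors whose coordinates are distinct modulo $M\pi$ are dense in $B^*$. By Lemma 6 and continuity of roots, $Kg_x$ is hyperbolic for all $x\in B^*$. Let $y(x)$ be its zero sequence of mean $\langle x\rangle-\omega$. By (Z), $y(x)$ is continuous on $B^*$.

**Monotonicity.** We claim that each $y_k$ is nondecreasing in each coordinate on $B_\varphi$. Fix all coordinates but one, and let that coordinate $s$ range over $\mathbb R$. Then
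$$Kg_x=\cos(s/M)\,H_1+\sin(s/M)\,H_2$$
for fixed $H_1,H_2\in V$. These are linearly independent, since $Kg_x$ is never identically zero. So their Wronskian $\Omega$ has only isolated zeros.

If $\Omega(\eta)\ne0$, then exactly one $s$ modulo $M\pi$ satisfies $Kg_x(\eta)=0$, and for this $s$ the zero $\eta$ is simple.

Replacing $s$ by $s+M\pi$ negates $g_x$ and raises the mean by $\pi$. Thus $y_k(s+M\pi)=y_{k+1}(s)$. In particular, $y_k(s)\to\infty$ as $s\to\infty$.

Suppose that $s_1<s_2$ and $y_k(s_1)>y_k(s_2)$. Choose $\eta$ strictly between these two values, with $\Omega(\eta)\ne0$. By continuity there are $s'\in(s_1,s_2)$ and $s''>s_2$ with $y_k(s')=y_k(s'')=\eta$. Then $s''=s'+mM\pi$ for some integer $m\ge1$. Hence $y_{k+m}(s')=y_k(s')=\eta$, so $\eta$ is a multiple zero. This contradiction proves the claim.

**Barriers.** The lowest and highest corners of $B_\varphi$ have the form $x_j=\psi+\pi j$, with $\psi=\varphi$ and $\psi=\varphi+3\pi/2$ respectively. At such a point, $g_x$ is a multiple of $\sin(t-\psi)$. So $Kg_x$ is a multiple of $\sin(t-\psi+\omega)$, and $y_j(x)=x_j-\omega$. Monotonicity now gives $y(x)\in B_{\varphi-\omega}$ for every $x\in B_\varphi$. ∎

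The monotonicity step is a form of the classical Hermite–Kakeya argument. For first-order operators, comparison of zero spacings goes back to M. Riesz; see [4].

### 3.4. The initial function

Let $C_M$ be the Gegenbauer polynomial of degree $M$ and parameter $3/2$. We use three standard facts [9, Chapter IV].

1. $C_M$ is even and has $M$ simple zeros in $(-1,1)$.
2. $\displaystyle C_M(\cos\theta)=\sum_{k=0}^M\frac{(3/2)_k(3/2)_{M-k}}{k!\,(M-k)!}\,e^{i(M-2k)\theta}$.
3. With $\kappa=M+\frac32$, the function $Y(\theta)=\sin^{3/2}\theta\;C_M(\cos\theta)$ satisfies $Y''+\big(\kappa^2-\frac3{4\sin^2\theta}\big)Y=0$ on $(0,\pi)$.

Put $G_M(t)=C_M(\cos(t/M))/C_M(1)$. By facts 1 and 2, $G_M\in V$ is hyperbolic with simple zeros.

**Lemma 8.**

(a) *$G_M$ has a zero sequence $x\in B_{-5\pi/4}$ with $x_0<0<x_1$.*

(b) *$G_M(t)=\int e^{ict}\,d\nu_M(c)$ for a symmetric probability measure $\nu_M$ on $[-1,1]$. As $M\to\infty$, these measures converge weakly to $\frac2\pi\sqrt{1-c^2}\,dc$.*

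*Proof.* (a) Let $0=\theta_0<\theta_1<\dots<\theta_M$ be the zeros of $Y$ in $[0,\pi)$. Put $x_j=M\theta_j$ for $1\le j\le M$. Then $x_0=x_M-M\pi<0<x_1$.

On a gap of length $\ell$ between consecutive $\theta_j$, Wirtinger's inequality and fact 3 give
$$\frac{\pi^2}{\ell^2}\int Y^2\le\int (Y')^2<\kappa^2\int Y^2 .$$
So every gap is longer than $\pi/\kappa$. For $1\le j\le M/2$ this yields
$$\theta_j\ge \frac{j\pi}\kappa,\qquad \pi-2\theta_j=\theta_{M+1-j}-\theta_j\ge\frac{(M+1-2j)\pi}\kappa .$$
The second inequality says that $\theta_j\le(j+\frac14)\pi/\kappa$. Therefore
$$-\tfrac{3\pi}4\le x_j-\pi j\le\tfrac\pi4\qquad(1\le j\le M/2).$$
By symmetry, $x_{M+1-j}-\pi(M+1-j)=-\pi-(x_j-\pi j)$, which lies in $[-\frac{5\pi}4,-\frac\pi4]$. Hence $x\in B_{-5\pi/4}$.

(b) By fact 2, $\nu_M$ gives the point $1-2k/M$ the mass
$$\binom Mk\frac{\mathrm B(k+\frac32,\,M-k+\frac32)}{\mathrm B(\frac32,\frac32)},$$
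where $\mathrm B$ is the beta function. Thus $k$ is binomial with a random success probability $P$ of law $\mathrm{Beta}(\frac32,\frac32)$. By the law of large numbers, $1-2k/M$ converges in law to $1-2P$, which has the stated density. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Termwise integration shows that every entire $f$ satisfies
$$(\mathcal Lf)(z^2)=\frac2\pi\int_0^\pi f(ze^{i\theta})f(ze^{-i\theta})\sin^2\theta\,d\theta .\tag{7}$$
This is an integral form of Brändén's Catalan-number identity [1, §2]. It shows that $\mathcal L$ is continuous under locally uniform convergence.

### Proof of Theorem 2

Every $f\in\mathcal S$ is the locally uniform limit of the polynomials
$$Cz^m(1+bz/N)^N\prod_{|w_j|\ge1/N}(1+w_jz)\in\mathcal S .$$
Also, $\mathcal L(Cz^mf)=C^2z^m\mathcal Lf$, and $\mathcal Lf\ne0$ when $f\neq0$. So it suffices to treat $f(z)=\prod_{l=1}^n(1+w_lz)\in\mathcal S$ with all $w_l\ne0$.

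For $r\ge0$ put
$$P_r(X)=\prod_{l=1}^n\big(1-r^2w_l^2+2rw_lX\big).$$
Then
$$P_r(i\cos\theta)=f(ire^{i\theta})f(ire^{-i\theta}),\qquad P_r(i)=\prod_l(1+irw_l)^2 .\tag{8}$$

**Step 1: for $r>0$, $P_r(\partial)$ is a product of admissible operators.** Write $rw=e^{\tau+i\beta}$ with $|\beta|\le\alpha$. Then $1-r^2w^2+2rw\partial=2rw(\partial-\sigma-i\delta)$, where
$$\sigma=\sinh\tau\cos\beta,\qquad\delta=\cosh\tau\sin\beta .$$
A real $w$ gives an admissible operator of first order. A conjugate pair gives $4r^2|w|^2\big((\partial-\sigma)^2+\delta^2\big)$. This is admissible because $\delta^2=\sin^2\beta+\sigma^2\tan^2\beta$.

Start from Lemma 8(a) and apply Lemma 7 to one factor at a time. It follows that
$$h_r=\frac{P_r(\partial)\,G_M}{\prod_l(1+r^2|w_l|^2)}$$
is hyperbolic with simple zeros for every $r>0$.

**Step 2: counting the zeros that cross the origin.** The family $h_r$ extends continuously to $r\in[0,\infty]$, with $h_0=G_M$ and $h_\infty=(-1)^nG_M$.

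Let $\omega(r)=2\sum_l\arg(1+irw_l)$, with principal arguments. This function is continuous because $\operatorname{Re}w_l>0$. By (8), it is an argument of $P_r(i)$. Moreover,
$$\omega(0)=0,\qquad\omega(\infty)=\sum_l(\pi+2\arg w_l)=n\pi .$$

Let $x$ be as in Lemma 8(a), and let $y(r)$ be the zero sequence of $h_r$ of mean $\langle x\rangle-\omega(r)$. By (Z), $y(r)$ is continuous on $[0,\infty]$, with
$$y_j(0)=x_j,\qquad y_j(\infty)=x_{j-n}.$$
For $1\le j\le n$ we have $x_j>0>x_{j-n}$. So there is $r_j\in(0,\infty)$ with $y_j(r_j)=0$. The numbers $r_1,\dots,r_n$ are distinct, because each $h_r$ has simple zeros.

**Step 3: passage to the limit.** Since $\nu_M$ is symmetric,
$$\big(P_r(\partial)G_M\big)(0)=\int P_r(ic)\,d\nu_M(c)$$
is an even polynomial in $r$. Write it as $Q_M(-r^2)$, where $\deg Q_M\le n$ and $Q_M(0)=1$. By Step 2,
$$Q_M(z)=\prod_{j=1}^n(1+z/r_j^2)\in\mathcal{LP}^+ .$$
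By Lemma 8(b), (7) and (8), $Q_M\to\mathcal Lf$ coefficientwise as $M\to\infty$ through even values. Hence $\mathcal Lf\in\mathcal{LP}^+$.

Finally, $\mathcal{LP}^+\subset\mathcal S$, so $\mathcal L^jf\in\mathcal{LP}^+$ for all $j\ge1$. ∎

### Proof of Corollary 3

We use the following classical facts [10]. The function $\xi$ is real entire of order $1$, with $\xi(s)=\xi(1-s)$ and $\xi(\frac12)>0$. Its zeros $\rho=\beta+i\tau$ satisfy $0<\beta<1$ and $|\tau|>4$ (in fact $|\tau|>14$).

Thus $F$ is real entire of order $1/2$, and Hadamard's theorem gives
$$F(z)=F(0)\prod_{\tau>0}\Big(1+\frac z{z_\rho}\Big),\qquad z_\rho=\big(\tau-i(\beta-\tfrac12)\big)^2 .$$
Here
$$|\arg z_\rho|\le2\arctan\tfrac18<\tfrac14<\tfrac\pi{12}.$$
For $x\ge0$, the numbers $z_\rho+x$ lie in the same sector. Hence $F_x\in\mathcal S$ and $F_x(0)>0$. Theorem 2 gives $\mathcal L^jF_x\in\mathcal{LP}^+$ for all $j\ge1$.

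It remains to prove strict positivity. Let $f=\sum a_kz^k\in\mathcal S$ be transcendental with $f(0)>0$. Its real linear and quadratic factors have positive coefficients, so every $a_k>0$. If $\mathcal Lf$ were a polynomial, then $a_{k+1}/a_k$ would eventually be a positive constant, which is impossible for an entire function. So $\mathcal Lf$ is again a transcendental member of $\mathcal S$ with positive constant term. Induction from $f=F_x$ completes the proof. ∎

**Remark.** The same argument applies to any real entire $\Lambda\not\equiv0$ of order less than $2$ with $\Lambda(s)=\Lambda(1-s)$. If its zeros lie in $0\le\operatorname{Re}s\le1$, and those with $|\operatorname{Im}s|<4$ lie on the critical line, then $\mathcal L$ maps $\Lambda(\frac12+\sqrt z)$ into $\mathcal{LP}^+$. In particular, the conclusion of Corollary 3 cannot detect a failure of the Riemann hypothesis.

The largest angle for which Theorem 2 holds lies between $\pi/12$ and $\pi/6$. We do not determine it.

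## References

1. P. Brändén, Iterated sequences and the geometry of zeros, *J. Reine Angew. Math.* 658 (2011), 115–131. arXiv:0909.1927.
2. P. Brändén and M. Chasse, Infinite log-concavity for polynomial Pólya frequency sequences, arXiv:1405.6378.
3. T. Craven and G. Csordas, Iterated Laguerre and Turán inequalities, *J. Inequal. Pure Appl. Math.* 3 (2002), no. 3, Article 39.
4. D. W. Farmer and R. C. Rhoades, Differentiation evens out zero spacings, *Trans. Amer. Math. Soc.* 357 (2005), 3789–3811.
5. L. L. Liu and Y. Wang, On the log-convexity of combinatorial sequences, *Adv. in Appl. Math.* 39 (2007), 453–476. arXiv:math/0602672.
6. Y. Liu and J. Mao, Infinite log-concavity of the Taylor coefficients of the Riemann xi-function, arXiv:2610.04972 (2026).
7. P. R. W. McNamara and B. E. Sagan, Infinite log-concavity: developments and conjectures, *Adv. in Appl. Math.* 44 (2010), 1–15.
8. G. Pólya and I. Schur, Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen, *J. Reine Angew. Math.* 144 (1914), 89–113.
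9. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
10. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
11. *A unified approach to infinite log-concavity of combinatorial sequences*, arXiv:2610.12237 (2026).
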